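\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\odd}{\mathrm{\ odd}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Mean value of real characters using periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \v Cech's asymptotic formulas for the sum of the Jacobi symbol $\leg mn$ over odd $m\le X$ and odd $n\le Y$, with and without smooth weights. We replace the symbol by a completed version that is periodic in each variable and is reproduced by Poisson summation. The dual sum can then be evaluated by partial summation, with no double Dirichlet series and no bounds for moments of $L$-functions. The unconditional error terms also improve: we obtain $O(X+Y)$ for the smooth sum, and $O(XY^\epsilon+YX^\epsilon)$, which is optimal up to $\epsilon$, for the sharp one.
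\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sum of Jacobi symbols
\[
S(X,Y)=\sum_{\substack{m\le X\\ m\odd}}\ \sum_{\substack{n\le Y\\ n\odd}}\leg mn .
\]
When one variable is much longer than the other, the sum is governed by the square values of the shorter variable. The behavior between these two ranges was determined by Conrey, Farmer and Soundararajan \cite{CFS}. Using Poisson summation, they showed that
\[
S(X,Y)=\frac2{\pi^2}X^{3/2}C\Big(\frac YX\Big)+O\big((XY^{7/16}+YX^{7/16})\log XY\big),
\]
with the non-smooth function
\begin{equation}\label{CFS}
C(\alpha)=\sqrt\alpha+\frac1{2\pi}\sum_{l=1}^\infty\frac1{l^2}\int_0^\alpha\sqrt y\,\Big(1-\cos\frac{2\pi l^2}y+\sin\frac{2\pi l^2}y\Big)dy .
\end{equation}

\v Cech \cite{Cec} lowered the exponent $7/16$ to $1/4+\epsilon$, and proved a much more precise formula for a smoothed sum. He obtained the main term from the polar lines of a double Dirichlet series $Z(s,w)$ studied by Blomer \cite{Blo}. His argument needs the continuation of $Z(s,w)$ to $\mathbb C^2$ with polynomial growth, which rests on a system of functional equations for sixteen twisted series, on Heath-Brown's fourth moment bound \cite{Hea}, and on Bochner's tube theorem. For the sharp sum it also needs Blomer's mean square estimate for $Z(s,w)$.

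We use none of these results. Our approach is to work with the completed symbol
\begin{equation}\label{H}
H(m,n)=\sum_{d^2\mid(m,n)}d\leg{m/d^2}{n/d^2}.
\end{equation}
Poisson summation in $m$ turns $\leg mn$ into a Gauss sum. As a function of $n$, this Gauss sum involves $\mu^2(n)$, and so it is not periodic. The same operation turns $H(m,n)$ into $H(2k,n)$, which is periodic in $n$. Partial summation evaluates a smooth sum of a periodic sequence almost exactly, and a M\"obius inversion brings us back to the Jacobi symbol.

The function $H$ is classical. Up to conventions at the prime $2$, it is the coefficient of a double Dirichlet series of Siegel \cite{Sie} (see the introduction of \cite{CG}), which is the series $Z(s,w)$ above. It also gives the coefficients of Zagier's $L$-series \cite{Zag}, and the divisor symmetry in our Lemma~\ref{Poisson} is the one behind the functional equation of that series; see \cite[Lemma 2.1]{SY}. The shape of the Poisson formula is Soundararajan's \cite[Lemma 2.6]{Sou}, and the extraction of the main term from the frequencies $k=2l^2$ follows \cite{CFS}. What we add is the observation that, for $H$, periodicity alone controls the error.

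\smallskip

By a \emph{weight} we mean a smooth function $\R\to\R$ that vanishes outside $(0,1)$. For weights $\phi,\psi$, with Mellin transforms $\hat\phi,\hat\psi$, put
\[
S(X,Y;\phi,\psi)=\sum_{m,n\odd}\leg mn\phi(m/X)\psi(n/Y)
\]
and, as in \cite{Cec},
\begin{equation}\label{D}
\begin{aligned}
D(\alpha;\phi,\psi)={}&\tfrac12\hat\phi(1)\hat\psi(\tfrac12)\sqrt\alpha+\tfrac12\hat\psi(1)\hat\phi(\tfrac12)\alpha\\
&+\frac1{i\sqrt\pi}\int_{(3/4)}\Big(\frac\alpha{2\pi}\Big)^s\hat\phi(\tfrac32-s)\hat\psi(s)\Gamma(s-\tfrac12)\sin\Big(\frac{\pi s}2\Big)\zeta(2s-1)\,ds .
\end{aligned}
\end{equation}

\begin{theorem}\label{Smooth}
Let $\phi,\psi$ be weights. For $X,Y\ge1$,
\[
S(X,Y;\phi,\psi)=\frac2{\pi^2}X^{3/2}D\Big(\frac YX;\phi,\psi\Big)+O(X+Y).
\]
Under the Riemann Hypothesis, the error term is $O(XY^{-1/4+\epsilon}+YX^{-1/4+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

This contains \cite[Theorem 1.1]{Cec}, where the unconditional error is $O(XY^\epsilon+YX^\epsilon)$ and the conditional error is the same as here. The sum $S(X,Y)$ corresponds to $\phi=\psi=1_{(0,1]}$, which we call the \emph{sharp case}. Then $\hat\phi(s)=\hat\psi(s)=1/s$, and \eqref{D} becomes
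\[
D(\alpha)=\sqrt\alpha+\alpha-\frac1{i\sqrt\pi}\int_{(3/4)}\Big(\frac\alpha{2\pi}\Big)^s\frac{\Gamma(s-\frac32)\sin(\frac{\pi s}2)\zeta(2s-1)}s\,ds .
\]

\begin{theorem}\label{Sharp}
For $X,Y\ge1$ and every $\epsilon>0$,
\[
S(X,Y)=\frac2{\pi^2}X^{3/2}D\Big(\frac YX\Big)+O(XY^\epsilon+YX^\epsilon).
\]
\end{theorem}

The error term in \cite[Theorem 1.2]{Cec} is $O(XY^{1/4+\epsilon}+YX^{1/4+\epsilon})$. Ours cannot be replaced by $o(X+Y)$, even for $X\asymp Y$: the main term is continuous, while $S(X,Y)$ jumps by at least $X/3+O(1)$ when $Y$ passes the square of an odd prime.

\section{Preliminaries and notation}

Implied constants may depend on $\epsilon$, on the weights, and on the orders of the derivatives involved. We write
\[
L=\max(X,Y),\qquad N=\min(X,Y),\qquad e(x)=e^{2\pi ix},\qquad \cas x=\cos x+\sin x,
\]
and we let $\square(k)$ be $1$ if $k$ is a square and $0$ otherwise. We use the transforms
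\[
\hat f(s)=\int_0^\infty f(x)x^{s-1}dx,\qquad \tilde f(\xi)=\int_\R f(x)\cas(2\pi x\xi)\,dx .
\]
If $f$ is smooth and compactly supported, then $\tilde f$ is a Schwartz function, and integration by parts gives
\begin{equation}\label{Rules}
2\pi\xi\tilde f(\xi)=\widetilde{f'}(-\xi),\qquad \xi\frac d{d\xi}\tilde f(\xi)=-\widetilde{(xf)'}(\xi).
\end{equation}

We need three textbook facts about characters \cite[Chapters 2, 5, 9, 23]{Dav}. For $k\ne0$, the function equal to $\leg kn$ at odd $n$ and to $0$ at even $n$ is a character modulo $4|k|$, and it is principal exactly when $k$ is a square. The partial sums of a non-principal character modulo $q$ are $O(\sqrt q\log q)$ (P\'olya--Vinogradov). Finally, for odd squarefree $n\ge1$ and all $k\in\Z$,
\begin{equation}\label{Gauss}
\sum_{x\bmod n}\leg xn e\Big(\frac{kx}n\Big)=\eta_n\sqrt n\leg kn,\qquad
\eta_n=\begin{cases}1,&n\equiv1\pmod4,\\ i,&n\equiv3\pmod4.\end{cases}
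\end{equation}

The Riemann Hypothesis enters only through Littlewood's theorem that it implies $\sum_{d\le t}\mu(d)\ll t^{1/2+\epsilon}$ \cite[\S14.25]{Tit}. Under RH we therefore have
\begin{equation}\label{Littlewood}
\sum_{d\le t,\ d\odd}\mu(d)=\sum_{i\ge0}\ \sum_{d\le t/2^i}\mu(d)\ll t^{1/2+\epsilon}.
\end{equation}

Our analytic tool is Euler--Maclaurin summation with periodic coefficients.

\begin{lemma}\label{Parts}
Let $a(1),a(2),\dots$ have period $q$ and mean $\bar a$, and suppose that $|\sum_{n\le y}a(n)-\bar ay|\le B$ for all $y\ge0$. Let $u$ be smooth on $[0,Y]$ and vanish to infinite order at $0$. Then for every $j\ge1$,
\[
\Big|\sum_{n\le Y}a(n)u(n)-\bar a\int_0^Yu(y)\,dy\Big|\le2B\Big(\sum_{i=0}^{j-1}q^i|u^{(i)}(Y)|+q^{j-1}\int_0^Y|u^{(j)}(y)|\,dy\Big).
\]
\end{lemma}

\begin{proof}
The function $\sum_{n\le y}a(n)-\bar ay$ has period $q$. Let $P_0$ be this function minus its mean, and let $P_{i+1}$ be the primitive of $P_i$ with mean zero. Each $P_i$ has period $q$, and $|P_i|\le2Bq^i$. The difference to be estimated is $\int_0^Yu\,dP_0$, which after $j$ integrations by parts equals
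\[
\sum_{i=0}^{j-1}(-1)^iP_i(Y)u^{(i)}(Y)+(-1)^j\int_0^YP_{j-1}(y)u^{(j)}(y)\,dy.\qedhere
\]
\end{proof}

For example, let $\psi$ be a weight and $Y\ge1$. Taking $q=2$, $j=3$ and $u(t)=\psi(t^2/Y)$ on $[0,\sqrt Y]$, we find
\begin{equation}\label{Squares}
\sum_{l\ge1,\ l\odd}\psi(l^2/Y)=\tfrac14\hat\psi(\tfrac12)\sqrt Y+O(1/Y).
\end{equation}

\section{The completed symbol and outline of the proof}

We define $H(m,n)$ by \eqref{H} for $m\in\Z$ and odd $n\ge1$, and put $H(m,n)=0$ for even $n$. For odd $n$, the definition shows that $H(m,n)$ has period $n$ in $m$, that $|H(m,n)|\le n$, and that
\begin{equation}\label{Easy}
H(0,n)=\square(n)\sqrt n,\quad H(-m,n)=\leg{-1}nH(m,n),\quad H(2m,n)=\leg2nH(m,n).
\end{equation}
The next two lemmas treat the sums over $m$ and over $n$.

\begin{lemma}\label{Poisson}
If $n\ge1$ is odd and $f$ is smooth and compactly supported, then
\[
\sum_{m\odd}H(m,n)f(m)=\frac1{2\sqrt n}\sum_{k\in\Z}(-1)^kH(2k,n)\tilde f\Big(\frac k{2n}\Big).
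\]
\end{lemma}

\begin{proof}
Write $n=n_0r^2$ with $n_0$ squarefree. Let $\chi(x)=\leg x{n_0}$ for $x\in\Z$, and $\chi(x)=0$ for $x\notin\Z$. For $x\in\Z$ and odd $t$ we have $\leg x{n_0t^2}=\chi(x)1_{(x,t)=1}=\sum_{b\mid t}\mu(b)\chi(b)\chi(x/b)$. Hence
\begin{equation}\label{abc}
H(m,n)=\sum_{abc=r}a\,\mu(b)\chi(b)\chi\Big(\frac m{a^2b}\Big).
\end{equation}
By \eqref{Gauss}, $\sum_{x\bmod n_0t}\chi(x)e(kx/n_0t)=\eta_n\sqrt{n_0}\,t\chi(k/t)$. We apply this to each term of \eqref{abc}, with $m=a^2bx$ and $t=bc^2$. Since $at=rc$, the effect is to exchange $a$ and $c$:
\[
\sum_{m\bmod n}H(m,n)e\Big(\frac{km}n\Big)=\eta_n\sqrt n\sum_{abc=r}c\,\mu(b)\chi(b)\chi\Big(\frac k{c^2b}\Big)=\eta_n\sqrt n\,H(k,n).
\]
The odd classes modulo $2n$ are $n+2x$, with $x$ running modulo $n$. Poisson summation in each class, together with \eqref{Easy}, now gives
\[
\sum_{m\odd}H(m,n)f(m)=\frac1{2\sqrt n}\sum_{k\in\Z}(-1)^kH(2k,n)\int_\R f(x)\,\eta_ne\Big({-\frac{kx}{2n}}\Big)dx .
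\]
If $n\equiv1\pmod4$, then $H(2k,n)$ is even in $k$, and $\eta_ne(-\theta)$ has the same even part as $\cas2\pi\theta$. If $n\equiv3\pmod4$, then $H(2k,n)$ is odd in $k$, and these two functions have the same odd part. In both cases we may replace the integral by $\tilde f(k/2n)$.
\end{proof}

\begin{lemma}\label{Periodic}
For $k\ne0$, the sequence $n\mapsto H(k,n)$ has period $4|k|$, and for all $y\ge0$,
\[
\sum_{n\le y}H(k,n)=\tfrac12\square(k)\,y+O(|k|^{1/2+\epsilon}).
\]
\end{lemma}

\begin{proof}
For odd $d$ with $d^2\mid k$, let $\chi_d$ be the character modulo $4|k|/d^2$ that equals $\leg{k/d^2}\nu$ at odd $\nu$, extended by $0$ to non-integers. Then $H(k,n)=\sum_dd\chi_d(n/d^2)$, which has period $4|k|$, and
\[
\sum_{n\le y}H(k,n)=\sum_{d^2\mid k,\ d\odd}d\sum_{\nu\le y/d^2}\chi_d(\nu).
\]
There are $O(|k|^{\epsilon/2})$ values of $d$. If $k$ is not a square, each contributes $O(\sqrt{|k|}\log4|k|)$ by P\'olya--Vinogradov. If $k$ is a square, let $l$ be the odd part of $\sqrt k$. Then $d$ runs over the divisors of $l$, and the inner sum counts integers coprime to $2l/d$. So $d$ contributes $y\,\Phi(l/d)/2l+O(dk^{\epsilon/2})$, where $\Phi$ is Euler's function. It remains to use $d\le\sqrt k$ and $\sum_{d\mid l}\Phi(l/d)=l$.
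\end{proof}

We combine the two lemmas as follows. Let $f$ be smooth and compactly supported, let $g$ be smooth on $[0,Y]$, and for $k\ne0$ put
\[
u_k(y)=\frac1{\sqrt y}\tilde f\Big(\frac k{2y}\Big),\qquad
\Delta_k=\sum_{n\le Y}H(2k,n)g(n)u_k(n)-\frac{\square(2k)}2\int_0^Yg(y)u_k(y)\,dy .
\]
Since $2k$ is a square exactly when $k=2l^2$, Lemma~\ref{Poisson} and \eqref{Easy} give the identity
\begin{equation}\label{Master}
\begin{aligned}
\sum_{m\odd}\sum_{n\le Y}H(m,n)f(m)g(n)={}&\frac{\tilde f(0)}2\sum_{\substack{l\le\sqrt Y\\ l\odd}}g(l^2)+\frac14\sum_{l\ge1}\int_0^Yg(y)\tilde f\Big(\frac{l^2}y\Big)\frac{dy}{\sqrt y}\\
&+\frac12\sum_{k\ne0}(-1)^k\Delta_k .
\end{aligned}
\end{equation}
As $\tilde f$ is a Schwartz function, $u_k$ vanishes to infinite order at $0$. By Lemma~\ref{Periodic}, we can therefore bound $\Delta_k$ by applying Lemma~\ref{Parts} with
\begin{equation}\label{Data}
u=gu_k,\qquad q=8|k|,\qquad B\ll|k|^{1/2+\epsilon}.
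\end{equation}

For the rest of this section, $\phi$ and $\psi$ are either weights or both equal to $1_{(0,1]}$. For $X,Y>0$ we define the completed sum and its expected main term by
\begin{align}
T(X,Y)&=\sum_{m,n\odd}H(m,n)\phi(m/X)\psi(n/Y),\notag\\
M(X,Y)&=\frac X8\sum_{l\in\Z}\int_0^Y\psi\Big(\frac yY\Big)\tilde\phi\Big(\frac{l^2X}y\Big)\frac{dy}{\sqrt y},\label{M}
\end{align}
and we put $E=T-M$. The following lemma is a computation of a Mellin transform. Its proof, in Section~\ref{Compare}, is independent of the other sections.

\begin{lemma}\label{Main}
The integral in \eqref{D} converges absolutely, and $M(X,Y)=\frac14X^{3/2}D(Y/X;\phi,\psi)$.
\end{lemma}

In particular, for all $X,Y>0$,
\begin{equation}\label{MSize}
M(X,Y)=\tfrac18\hat\psi(1)\hat\phi(\tfrac12)Y\sqrt X+O\big(X\sqrt Y+(XY)^{3/4}\big),\qquad\text{so}\quad M(X,Y)\ll L\sqrt N .
\end{equation}

M\"obius inversion of \eqref{H} gives $\leg mn=\sum_{d^2\mid(m,n)}\mu(d)d\,H(m/d^2,n/d^2)$, and hence
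\[
S(X,Y;\phi,\psi)=\sum_{d\odd}\mu(d)d\,T(X/d^2,Y/d^2).
\]
We have $M(X/t^2,Y/t^2)=t^{-3}M(X,Y)$ and $\sum_{d\odd}\mu(d)d^{-2}=8/\pi^2$. Therefore
\begin{equation}\label{Sieve}
S(X,Y;\phi,\psi)=\frac2{\pi^2}X^{3/2}D\Big(\frac YX;\phi,\psi\Big)+\sum_{d\odd}\mu(d)d\,E\Big(\frac X{d^2},\frac Y{d^2}\Big).
\end{equation}
For $t>\sqrt N$ the sum $T(X/t^2,Y/t^2)$ is empty, so \eqref{MSize} gives
\begin{equation}\label{Tail}
E(X/t^2,Y/t^2)\ll L\sqrt N\,t^{-3}\qquad(t>\sqrt N).
\end{equation}
The terms $d>\sqrt N$ thus contribute $O(L)$ to \eqref{Sieve}. Both theorems will follow from bounds for $E(X,Y)$ with $X,Y\ge1$, which we prove in the next two sections.

\section{The sum with smooth weights}

\begin{proposition}\label{ESmooth}
If $\phi,\psi$ are weights and $X,Y\ge1$, then $E(X,Y)\ll L/N$.
\end{proposition}

\begin{proof}
Suppose first that $Y>X^7$. By Lemmas~\ref{Parts} (with $j=1$) and \ref{Periodic}, we have $\sum_nH(m,n)\psi(n/Y)=\frac12\square(m)\hat\psi(1)Y+O(m)$ for $m\ge1$. Summing over $m$ with the help of \eqref{Squares}, we get
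\[
T(X,Y)=\tfrac18\hat\psi(1)\hat\phi(\tfrac12)Y\sqrt X+O(Y/X+X^2).
\]
The claim follows from \eqref{MSize}, because $X^2$, $X\sqrt Y$ and $(XY)^{3/4}$ are all at most $Y/X$.

Now suppose that $Y\le X^7$, and use \eqref{Master} with $f(x)=\phi(x/X)$ and $g(y)=\psi(y/Y)$. Here $\tilde f(\xi)=X\tilde\phi(X\xi)$, so by \eqref{Squares} the first two terms on the right of \eqref{Master} add up to $M(X,Y)+O(X/Y)$. For $k\ne0$ we have
\[
g(y)u_k(y)=\frac X{\sqrt Y}\,G\Big(\frac yY\Big),\qquad\text{where}\quad G(t)=\frac{\psi(t)}{\sqrt t}\,\tilde\phi\Big(\frac\xi t\Big),\quad \xi=\frac{kX}{2Y}.
\]
Put $z=\xi/t$. Since $\tilde\phi$ is a Schwartz function, for $0<t\le1$ we have
\[
G^{(j)}(t)\ll t^{-j-1/2}\max_{0\le a\le j}\Big|z^a\frac{d^a}{dz^a}\tilde\phi(z)\Big|\ll t^{-j-1/2}|z|^{-j-2}\le|\xi|^{-j-2}.
\]
We apply Lemma~\ref{Parts} with \eqref{Data}, using only $B\ll|k|$. There are no boundary terms, as $\psi$ vanishes to infinite order at $1$. Hence
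\[
\Delta_k\ll|k|^j\cdot\frac X{\sqrt Y}\cdot Y^{1-j}\Big(\frac{|k|X}Y\Big)^{-j-2}=\frac{Y^{5/2}}{k^2X^{j+1}} .
\]
With $j=17$ this gives $\sum_{k\ne0}|\Delta_k|\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Smooth}]
The ratio $L/N$ does not change when $X$ and $Y$ are both divided by $d^2$. So by Proposition~\ref{ESmooth}, the terms $d\le\sqrt N$ of \eqref{Sieve} contribute $\ll(L/N)\sum_{d\le\sqrt N}d\ll L$. This proves the unconditional statement.

Under RH we sum \eqref{Sieve} by parts. Write $E_t(\phi,\psi)$ for $E(X/t^2,Y/t^2)$, and introduce the weights $\phi_1(x)=x\phi'(x)$ and $\psi_1(x)=x\psi'(x)$. Then
\[
t\frac d{dt}E_t(\phi,\psi)=2E_t(\phi_1,\psi)+2E_t(\phi,\psi_1).
\]
Indeed, with $T$ in place of $E$ this is the chain rule. With $M$ in place of $E$, both sides equal $-3M(X/t^2,Y/t^2)$, because $\hat\phi_1(s)=-s\hat\phi(s)$, $\hat\psi_1(s)=-s\hat\psi(s)$, and in each term of \eqref{D} the arguments of $\hat\phi$ and $\hat\psi$ add up to $3/2$. Proposition~\ref{ESmooth} and \eqref{Tail}, applied to the three pairs of weights, show that $\frac d{dt}\big(tE_t(\phi,\psi)\big)$ is $O(L/N)$ for $t\le\sqrt N$ and $O(L\sqrt Nt^{-3})$ for $t>\sqrt N$. By \eqref{Littlewood}, the sum over $d$ in \eqref{Sieve} is therefore
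\[
\ll\frac LN\int_1^{\sqrt N}t^{1/2+\epsilon}dt+L\sqrt N\int_{\sqrt N}^\infty t^{-5/2+\epsilon}dt\ll LN^{-1/4+\epsilon}
\]
for $0<\epsilon<1$, as required.
\end{proof}

\section{The sum without smooth weights}

Here we smooth only the variable $m$. The sharp cutoff in $n$ is absorbed by the boundary terms of Lemma~\ref{Parts}.

\begin{proposition}\label{ESharp}
In the sharp case, $E(X,Y)\ll LN^\epsilon$ for $X,Y\ge1$.
\end{proposition}

\begin{proof}
If $Y>X^3$, then Lemma~\ref{Periodic} and \eqref{MSize} show that $T(X,Y)$ and $M(X,Y)$ are both $\frac14Y\sqrt X+O(Y)$. So let $Y\le X^3$. Then $Y\le N^3$, and it suffices to prove that $E(X,Y)\ll LY^{5\epsilon}$ for $0<\epsilon<1/4$.

\smallskip\noindent\emph{Smoothing.}
Let $R=Y^\epsilon$. Fix a smooth $w:\R\to[0,1]$ with $w=0$ on $(-\infty,1]$ and $w=1$ on $[2,\infty)$, and put
\[
f(x)=w\Big(\frac x{R^2}\Big)w\Big(\frac{X-x}{R\sqrt X}\Big),\qquad
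J=\big\{x\in(0,X]:\sqrt x\le2R\ \text{ or }\ \sqrt x\ge\sqrt X-2R\big\}.
\]
Then $f$ vanishes unless $R^2\le x\le X$, it equals $1$ on $(0,X]\setminus J$, and $f^{(a)}(x)\ll(R\sqrt x)^{-a}$ for $a\ge0$. The set $J$ contains $O(R)$ squares and $O(R\sqrt X)$ integers, and $\int_Jx^{-1/2}dx\ll R$.

\smallskip\noindent\emph{The smoothed sum.}
We use \eqref{Master} with this $f$ and with $g=1$. Define
\[
f_0=f,\qquad 2\pi f_{i+1}=(f_i+2xf_i')'=2xf_i''+3f_i' .
\]
With $\xi=k/2y$, the two rules \eqref{Rules} give
\begin{equation}\label{Derivative}
k\,u_k'(y)=-\frac\xi{\sqrt y}\Big(\tilde f(\xi)+2\xi\frac d{d\xi}\tilde f(\xi)\Big)=\frac\xi{\sqrt y}\,(f+2xf')^{\sim}(\xi)=\frac1{\sqrt y}\,\tilde f_1(-\xi).
\end{equation}
Next, $2\pi f_{i+1}^{(a)}=2xf_i^{(a+2)}+(2a+3)f_i^{(a+1)}$, and $\sqrt x\ge R$ on the support of $f$. By induction on $i$ we get $f_i^{(a)}(x)\ll R^{-2i}(R\sqrt x)^{-a}$ for all $a\ge0$. Since $f_i'$ and $f_i''$ vanish outside $J$, their $L^1$ norms are $O(R^{-2i})$. The first rule in \eqref{Rules} then shows that
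\[
\tilde f_i(\xi)\ll R^{-2i}\min(|\xi|^{-1},|\xi|^{-2})\le R^{-2i}|\xi|^{-3/2-2\epsilon}.
\]
Iterating \eqref{Derivative}, we obtain for $i\ge0$ and $0<y\le Y$
\[
|k^iu_k^{(i)}(y)|=\frac1{\sqrt y}\Big|\tilde f_i\Big(\frac{(-1)^ik}{2y}\Big)\Big|\ll R^{-2i}\,Y^{1+2\epsilon}|k|^{-3/2-2\epsilon}.
\]
Lemma~\ref{Parts}, with \eqref{Data} and a fixed $j\ge1/\epsilon$, now gives
\[
\Delta_k\ll|k|^{-1-\epsilon}Y^{1+2\epsilon}(1+YR^{-2j})\ll|k|^{-1-\epsilon}Y^{1+2\epsilon}.
\]
The first term on the right of \eqref{Master} is $\frac14\tilde f(0)\sqrt Y+O(X)$. Hence
\begin{equation}\label{Smoothed}
\sum_{m\odd}f(m)\sum_{n\le Y}H(m,n)=\frac18\sum_{l\in\Z}\int_0^Xf(x)\int_0^Y\cas\Big(\frac{2\pi l^2x}y\Big)\frac{dy}{\sqrt y}\,dx+O(X+Y^{1+2\epsilon}).
\end{equation}

\smallskip\noindent\emph{Unsmoothing.}
If $f$ is replaced by $1_{(0,X]}$, the left side of \eqref{Smoothed} becomes $T(X,Y)$, and the sum on the right becomes $M(X,Y)$. Only the points of $J$ are affected by this replacement.

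For $1\le m\le X$, Lemma~\ref{Periodic} and the bound $|H(m,n)|\le n$ give
\[
\sum_{n\le Y}H(m,n)\ll\square(m)Y+\min(X^{1/2+\epsilon},Y^2)\le\square(m)Y+X^{1/2}Y^{4\epsilon},
\]
where the last step distinguishes $X\le Y^4$ from $X>Y^4$. So the left side changes by $O(RY+RXY^{4\epsilon})$.

On the right, the integral over $y$ is trivially $O(\sqrt Y)$. For $l\ne0$ it is also $O(Y^{3/2}/l^2x)$, as we see by writing the integrand as $y^{3/2}\cdot y^{-2}\cas(2\pi l^2x/y)$ and integrating by parts. The sum over $l$ of the smaller of these bounds is $\ll\sqrt Y+Y/\sqrt x\ll L/\sqrt x$ for $0<x\le X$. So the right side changes by $\ll L\int_Jx^{-1/2}dx\ll RL$. Altogether, $E(X,Y)\ll LY^{5\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
By Proposition~\ref{ESharp}, the terms $d\le\sqrt N$ of \eqref{Sieve} contribute $\ll LN^\epsilon\sum_dd^{-1-2\epsilon}\ll LN^\epsilon$. The remaining terms contribute $O(L)$ by \eqref{Tail}.
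\end{proof}

\section{Comparing the main terms}\label{Compare}

It remains to identify $M$ with the main term of \cite{Cec}. The idea of making such a comparison through Mellin transforms is taken from \cite[Section 7]{Cec}, where it is attributed to Farmer.

\begin{proof}[Proof of Lemma~\ref{Main}]
Put $\alpha=Y/X$. Substituting $y=tY$ in \eqref{M} and separating the term $l=0$, we get
\begin{equation}\label{W}
\frac{4M(X,Y)}{X^{3/2}}=\tfrac12\hat\phi(1)\hat\psi(\tfrac12)\sqrt\alpha+W(\alpha),\qquad
W(\alpha)=\sqrt\alpha\sum_{l\ge1}\int_0^1\psi(t)\tilde\phi\Big(\frac{l^2}{\alpha t}\Big)\frac{dt}{\sqrt t}.
\end{equation}
In both the smooth and the sharp case, $\tilde\phi(\xi)\ll\min(1,|\xi|^{-1})$. So $W$ is continuous, and for $1<\re s<3/2$ the substitution $\xi=l^2/\alpha t$ gives, with absolute convergence throughout,
\[
\int_0^\infty W(\alpha)\alpha^{-s-1}d\alpha=\zeta(2s-1)\hat\psi(s)\int_0^\infty\tilde\phi(\xi)\xi^{s-3/2}d\xi .
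\]
For $0<\re z<1$, the integrals $\int_0^V\cas(v)v^{z-1}dv$ are bounded in $V$ and tend to $\Gamma(z)\cas(\pi z/2)$ as $V\to\infty$. We take $z=s-\frac12$, so that $\cas(\pi z/2)=\sqrt2\sin(\pi s/2)$. Truncating the integral over $\xi$, inserting the definition of $\tilde\phi$ and using dominated convergence, we find
\[
\int_0^\infty W(\alpha)\alpha^{-s-1}d\alpha=\frac{2\sqrt\pi}{(2\pi)^s}\,\hat\phi(\tfrac32-s)\hat\psi(s)\Gamma(s-\tfrac12)\sin\Big(\frac{\pi s}2\Big)\zeta(2s-1).
\]

Let $s=\sigma+i\tau$ with $\frac34\le\sigma\le\frac54$ and $|\tau|\ge1$. Then $\hat\phi(\frac32-s)\hat\psi(s)\ll|\tau|^{-2}$, Stirling's formula gives $\Gamma(s-\frac12)\sin(\pi s/2)\ll|\tau|^{1/4}$, and we have the elementary bound $\zeta(2s-1)\ll|\tau|^{1/2}$. So the right side is $O(|\tau|^{-5/4})$ in this strip. This proves that the integral in \eqref{D} converges absolutely. It also lets us recover $W(\alpha)$ by Mellin inversion on the line $\sigma=\frac54$ and then move to the line $\sigma=\frac34$. The only pole crossed is at $s=1$, and it contributes $\frac12\hat\psi(1)\hat\phi(\frac12)\alpha$. The integral on the new line is the last term of \eqref{D}. Hence \eqref{W} equals $D(\alpha;\phi,\psi)$.
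\end{proof}

In the sharp case, $\tilde\phi(\xi)=(1-\cos2\pi\xi+\sin2\pi\xi)/2\pi\xi$, and the substitution $y=\alpha t$ turns \eqref{W} into \eqref{CFS}. We thus also recover the identity $C(\alpha)=D(\alpha)$ of \cite{Cec}.

\end{document}
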